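\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\setenumerate[0]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\ord}{\operatorname{ord}}
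\newcommand{\Wr}{\mathrm{Wr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the linear independence of $p$-adic polygamma values\\ of large weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve the linear independence criterion of M.~Kawashima and A.~Po\"els for values of Diamond's $p$-adic polygamma functions at distinct shifts of a rational point. In particular, the numbers $1,\zeta_p(2,1/p),\dots,\zeta_p(m+1,1/p)$ are linearly independent over $\Q$ when $\log p\ge(1+o(1))\,m\log\log m$, whereas the earlier criterion requires $\log p\ge(2+o(1))\,m\log m$. Under the linear condition $\log p\ge 9m$, with $m\ge16$, they satisfy fewer than $\frac17\log m$ independent relations. The proof applies the product formula to a large determinant of Volkenborn integrals, in which row operations remove the first poles of the generating function of the Bernoulli numbers.
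\end{abstract}

\medskip
\textit{MSC 2020}: 11J72 (primary); 11J61 (secondary).

\section{Introduction}

Little is known about the arithmetic nature of the values of zeta functions at positive integers. K.~Ball and T.~Rivoal \cite{BR} showed that the odd values of the Riemann zeta function span a $\Q$--vector space of infinite dimension. More recently, Hankel determinants have been brought to bear on these values by Fauzan \cite{Fa}, by L.~Lai \cite{L2}, and by S.~Fischler, Lai, J.~Sprang and W.~Zudilin \cite{FLSZ}. On the $p$--adic side, F.~Calegari \cite{Cal} proved that $\zeta_2(3)$ and $\zeta_3(3)$ are irrational, and F.~Beukers \cite{Beu} treated many values of the $p$--adic Hurwitz zeta function $\zeta_p(s,x)$ at $s=2,3$. The irrationality of $\zeta_2(5)$ is due to Calegari, V.~Dimitrov and Y.~Tang \cite{CDT}, with a second proof in \cite{LSZ}. For a fixed prime and weights tending to infinity, see \cite{Sp,L1,LS}.

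This article is concerned with the following question: how large must $|x|_p$ be, in terms of $m$, for \emph{all} the values of weight $2,\dots,m+1$ at $x$ to be provably independent? For $x=1/p$, the work of P.~Bel \cite{Bel} gives the condition $\log p\ge(1+\log2)(m+1)^2$. The best order of magnitude in the literature comes from \cite[Theorem~1.2]{KP1}.

\begin{theorem}[Kawashima and Po\"els]\label{thm: KP}
Let $p$ be a prime number, and let $a\ge1$ and $m\ge3$ be integers with
\begin{equation}\label{eq: KP}
\Big(a+\frac1{p-1}\Big)\log p>(m+1)\log\frac{2(m+1)^{m+1}}{m^m}+m+\sum_{j=1}^m\frac mj .
\end{equation}
Then the numbers
\begin{equation}\label{eq: family}
1,\ \zeta_p(2,p^{-a}),\ \dots,\ \zeta_p(m+1,p^{-a})
\end{equation}
are linearly independent over $\Q$.
\end{theorem}

The right-hand side of \eqref{eq: KP} is asymptotic to $2m\log m$. The same authors \cite{KP2} have since reached $(1+o(1))\,m\log m$ for the subfamily formed by $1$ and the values of odd weight. We begin with two consequences of our main theorem. The first one lowers the order of magnitude for the whole family.

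\begin{theorem}\label{thm: loglog}
Let $p$ be a prime number, and let $a\ge1$ and $m\ge16$ be integers with
\[
\Big(a+\frac1{p-1}\Big)\log p\ge m\,(\log\log m+\log\log\log m+6).
\]
Then the numbers \eqref{eq: family} are linearly independent over $\Q$.
\end{theorem}

In terms of $q=p^a$, one may thus take $m\sim\log q/\log\log\log q$, in place of $m\sim\log q/(2\log\log q)$. Small weights benefit as well: for $m=3$ the main theorem applies as soon as $q\ge32000$. Figure~\ref{fig: table} compares the two criteria.

\begin{figure}[H]
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
m & 3 & 10 & 10^2 & 10^3 & 10^6 & 10^{12}\\ \hline
\text{Theorem~\ref{thm: KP}} & 6.7 & 8.3 & 12.5 & 17.0 & 30.9 & 58.5\\ \hline
\text{Theorem~\ref{thm: main}} & 3.5 & 3.4 & 4.9 & 6.8 & 8.1 & 9.1\\ \hline
(E,H) & (1,1) & (1,1) & (1,1) & (40,3) & (15000,8) & (6\cdot10^9,20)\\ \hline
\end{array}
\]
\caption{The bound required of $\frac1m\big(a+\frac1{p-1}\big)\log p$, rounded down for Theorem~\ref{thm: KP} and up for Theorem~\ref{thm: main}. The last line gives the parameters used in Theorem~\ref{thm: main}.}\label{fig: table}
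\end{figure}

The second consequence shows that a condition linear in $m$ leaves room for very few relations.

\begin{theorem}\label{thm: linear}
Let $p$ be a prime number, and let $a\ge1$ and $m\ge16$ be integers with $\big(a+\frac1{p-1}\big)\log p\ge9m$. Then the numbers \eqref{eq: family} span a $\Q$--vector space of dimension greater than $m+1-\frac17\log m$.
\end{theorem}

\noindent\textbf{Main result.} Let $G_p$ be the $p$--adic log gamma function of J.~Diamond \cite{Dia}. For a tuple $\by$ of rational numbers, write $\den(\by)$ for its least common denominator and, following \cite{KP1}, put
\[
\mu(\by)=\den(\by)\prod_{\substack{\ell\text{ prime}\\ \ell\mid\den(\by)}}\ell^{1/(\ell-1)} .
\]
If the prime $\ell$ occurs in $\mu(\by)$ with exponent $v\in\Q$, we set $|\mu(\by)|_\ell=\ell^{-v}$. In particular $\mu(x)|\mu(x)|_p=1$ for $x\in\Z[1/p]$. Given positive integers $d,m,E,H,r$, a tuple $\balpha\in\Q^d$ and $x\in\Q$, define
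\begin{align}
K&=d(m+E)+\lceil EH/r\rceil+H-1,\notag\\
F(E,H,r)&=K\log\frac{e^2K\mu(\balpha)}{\pi E}+\frac KH\log\frac{E\,\mu(x)|\mu(x)|_p}{2e}+m+\frac32E+2.\label{eq: def F}
\end{align}

\begin{theorem}\label{thm: main}
Let $p$ be a prime number and $d,m$ be positive integers. Let $\balpha=(\alpha_1,\dots,\alpha_d)\in\Q^d$ have entries which are pairwise distinct modulo $\Z$, and let $x\in\Q$ satisfy $|x|_p>\max\{1,|\alpha_1|_p,\dots,|\alpha_d|_p\}$. Suppose that there are positive integers $E,H,r$ with
\begin{equation}\label{eq: main condition}
\frac{\log p}{p-1}+\log|x|_p>F(E,H,r).
\end{equation}
Then the $dm+1$ numbers
\begin{equation}\label{eq: general family}
1,\qquad G_p^{(s)}(x+\alpha_i)\qquad(1\le i\le d,\ \ 2\le s\le m+1)
\end{equation}
span a $\Q$--vector space of dimension at least $dm+2-r$. In particular, they are linearly independent over $\Q$ if \eqref{eq: main condition} holds with $r=1$.
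\end{theorem}

\begin{remark}
Suppose that $\alpha_1=0$ and put $M=d(m+1)-1$. For $M\ge3$, the main theorem of \cite{KP1} has on the right of \eqref{eq: main condition} the quantity
\begin{multline}\label{eq: KP general}
(M+1)\log\frac{2(M+1)^{M+1}}{M^M}+M+\sum_{j=1}^m\frac Mj+M\log\big(\mu(\balpha)\mu(x)|\mu(x)|_p\big)\\
+(m+1)\sum_{i=2}^d\log\mu(\alpha_i)-\log|\mu(\balpha)|_p .
\end{multline}
Fix $\balpha$ and the prime-to-$p$ part of $\den(x)$, and let $m$ tend to infinity. Then \eqref{eq: KP general} is asymptotic to $2M\log M$. On the other hand, $H=\lfloor\log m\rfloor$ and $E=\lfloor m/(\log m\log\log m)\rfloor$ give $K\sim M$ and
\[
F(E,H,1)\sim M\log\log M .
\]
If $x\in\Z[1/p]$, then $F(1,1,1)=(M+2)\log\big(e(M+2)\mu(\balpha)/(2\pi)\big)+m+\frac72$ is already smaller than \eqref{eq: KP general} for every $M\ge3$. For $M\le2$, the paper \cite{KP1} has a sharper bound, which we do not recover.
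\end{remark}

\begin{remark}
One expects the numbers \eqref{eq: family} to be linearly independent whenever they are defined. We do not prove this, nor do we exclude the last $\frac17\log m$ relations in Theorem~\ref{thm: linear}. For $r=1$, no choice of $E$ and $H$ brings $F$ below $m(\log\log m-O(1))$, because $K/E\ge\max\{H,m/E\}$.
\end{remark}

\noindent\textbf{Our strategy.} Condition \eqref{eq: KP} contains two terms of size $m\log m$. One comes from the denominators of the Pad\'e approximants of \cite{KP1}. We avoid its analogue by estimating denominators one prime at a time. The other comes from their archimedean growth, and is the real obstacle.

A linear relation among the numbers \eqref{eq: general family} defines a linear form $\varphi$ on rational functions, a combination of Volkenborn integrals, such that $\varphi(1/(t+x))$ is rational. The exponential generating function of its moments $\varphi(t^j)$ has at most simple poles, all on $2\pi\ii\Z$, where $\ii=\sqrt{-1}$. The poles $\pm2\pi\ii$ limit the bound for $\varphi$ on a product of $K$ binomial coefficients of degree $n$ to roughly $(K/2\pi)^{Kn}$. Since $K>m$, this again costs $m\log m$.

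We therefore consider a matrix with entries $\varphi(Rf^{(u)})$. A column is given by a polynomial $f$. A row is given by an order of differentiation $u<E$ and by a rational function $R$, taken in a space of dimension $Hn$ with $n$ prescribed simple poles. In a suitable basis of this space, every row gains a factor $|x|_p^{-n}$ at the place $p$. In another basis, all but a fraction $1/H$ of the functions $R$ are polynomials. The corresponding rows can be combined over $\C$ so as to cancel the first $u$ poles of the generating function. The archimedean cost per row then drops from $K\log K$ to about $K\log(K/E)+(K/H)\log E$, and the choice $H\approx\log m$ produces the double logarithm. A non-zero minor is supplied by a multiplicity estimate which is exact up to a bounded term.

Several ingredients come from earlier work. The linear forms $\varphi$ and the polynomial $W$ of Section~\ref{sec: construction} are adapted from \cite{KP1}. Volkenborn integrals of rational functions and of their derivatives are used in \cite{Sp,L1}. Determinants of moments as a tool for irrationality appear in \cite{Zud,Bro,Fa}. The basis $U_j$ below is a variant of that of \cite[\S3]{FLSZ}, where non-vanishing is likewise deduced from the rank of a rectangular matrix. Our multiplicity estimate follows the classical method of counting the zeros of a Wronskian, as in D.~Bertrand and Beukers \cite{BB}.

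\medskip

\noindent\textbf{Outline of the article.} Section~\ref{sec: notation} fixes the notation. The linear forms attached to a relation are studied in Section~\ref{sec: forms}, and the matrix is constructed in Section~\ref{sec: construction}. We show in Section~\ref{sec: rank} that it has full rank. Section~\ref{sec: estimates} bounds a maximal minor at every place of $\Q$, and Section~\ref{sec: proof} derives Theorems~\ref{thm: main}, \ref{thm: loglog} and~\ref{thm: linear}.

\section{Notation}\label{sec: notation}

We write $(t)_n=t(t+1)\cdots(t+n-1)$ and $d_n=\mathrm{lcm}(1,\dots,n)$. By the prime number theorem, $\log d_n\sim n$. For a prime $\ell$, the ring of integers of $\C_\ell$ is denoted by $\cO_\ell$, and $|\ell|_\ell=1/\ell$. Note that $|d_n|_\ell^{-1}\le n$. The symbol $|\cdot|$ is the complex absolute value, and $\partial$ is the derivative with respect to the current variable.

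\subsection{The Volkenborn integral and polygamma functions}

Let $B_j$ be the Bernoulli numbers, so that $\sum_jB_jw^j/j!=w/(e^w-1)$ and $|B_j|_p\le p$. If $f=\sum_ja_jt^j\in\Q_p[[t]]$ converges on the closed unit disc, its Volkenborn integral is $\int_{\Z_p}f(t)\,dt=\sum_ja_jB_j$. We will use the standard formulas
\begin{equation}\label{eq: Volkenborn}
\int_{\Z_p}\big(f(t+1)-f(t)\big)\,dt=f'(0),\qquad\int_{\Z_p}\binom tj\,dt=\frac{(-1)^j}{j+1},
\end{equation}
see \cite[Chapter~5]{Rob}. By the expansion of $G_p$ at infinity \cite[Theorem~6]{Dia}, we have $G_p''(z)=\sum_j(-1)^jB_jz^{-j-1}$ for $|z|_p>1$. Hence
\begin{equation}\label{eq: polygamma}
G_p^{(s)}(z)=\int_{\Z_p}\frac{d^{s-2}}{dt^{s-2}}\Big(\frac1{t+z}\Big)\,dt\qquad(s\ge2,\ |z|_p>1).
\end{equation}
For $z\in\Q_p$ with $|z|_p>2$, one has $G_p^{(s)}(z)=(-1)^s(s-1)!\,\omega(z)^{1-s}\zeta_p(s,z)$, where $\omega$ is the Teichm\"uller character \cite[Proposition~11.5.6]{Coh}. As $\omega(p^{-a})=p^{-a}$, it follows that
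\begin{equation}\label{eq: zeta}
\zeta_p(s,p^{-a})\in\Q^\times\cdot G_p^{(s)}(p^{-a})\qquad(s\ge2,\ p^a>2).
\end{equation}

\subsection{Generating series}\label{subsec: generating}

The \textsl{generating series} of a linear form $\Lambda$ on $\Q[t]$ or $\C[t]$ is $\widehat\Lambda(w)=\sum_{j\ge0}\Lambda(t^j)w^j/j!$. The four linear forms which send $f$ to
\[
\Lambda(tf),\qquad\Lambda(f'),\qquad\Lambda\big(f(t-k)\big),\qquad f^{(u)}(\alpha)
\]
have the respective generating series $\partial\widehat\Lambda$, $\ w\widehat\Lambda$, $\ e^{-kw}\widehat\Lambda$ and $w^ue^{\alpha w}$. The series $\widehat\Lambda$ vanishes to order at least $\delta$ at $0$ if and only if $\Lambda$ vanishes on all polynomials of degree less than $\delta$.

\section{Linear forms attached to a relation}\label{sec: forms}

From now until the end of Section~\ref{sec: estimates}, we fix $p,d,m,\balpha,x$ as in Theorem~\ref{thm: main} and positive integers $E,H,r$. We do not assume \eqref{eq: main condition}. Instead, we suppose that the numbers \eqref{eq: general family} span a space of dimension at most $dm+1-r$. There are then $r$ linearly independent vectors $(c_{\rho,i,s})_{i,s}\in\Z^{dm}$ such that
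\[
\xi_\rho:=\sum_{i=1}^d\sum_{s=2}^{m+1}c_{\rho,i,s}\,G_p^{(s)}(x+\alpha_i)\in\Z\qquad(1\le\rho\le r).
\]
Put $A=\max\{1,|\alpha_1|_p,\dots,|\alpha_d|_p\}$. We have $|x|_p\ge2A$, and $x+\alpha_i\notin\Z$ for each $i$. We also fix an integer $c_0\ge2+|x|+\max_i|\alpha_i|$.

\subsection{Definition and rationality}

\begin{definition}
For a power series $f\in\Q_p[[t]]$ converging on the disc $|t|_p\le A$, set
\[
\varphi_\rho(f)=\sum_{i=1}^d\sum_{s=2}^{m+1}c_{\rho,i,s}\int_{\Z_p}f^{(s-2)}(t+\alpha_i)\,dt .
\]
\end{definition}

This linear form is continuous for the Gauss norm of radius $A$. It is defined on all $f\in\Q(t)$ whose poles lie in $-x+\Z$. It maps $\Q[t]$ to $\Q$, and we extend its restriction to $\Q[t]$ by linearity to $\C[t]$. The generating series of this restriction is
\begin{equation}\label{eq: def g}
g_\rho(w)=\frac1{e^w-1}\sum_{i=1}^dQ_{\rho,i}(w)e^{\alpha_iw},\qquad\text{where }Q_{\rho,i}(w)=\sum_{s=2}^{m+1}c_{\rho,i,s}w^{s-1}.
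\end{equation}
The function $g_\rho$ is meromorphic on $\C$, and its poles are simple and belong to $2\pi\ii\Z\setminus\{0\}$. By \eqref{eq: Volkenborn} and \eqref{eq: polygamma},
\begin{equation}\label{eq: difference}
\varphi_\rho\big(f(t+1)-f(t)\big)=\sum_{i,s}c_{\rho,i,s}f^{(s-1)}(\alpha_i),\qquad\varphi_\rho\Big(\frac1{t+x}\Big)=\xi_\rho .
\end{equation}
In particular, for each $f\in\Q[t]$,
\begin{equation}\label{eq: one pole}
\varphi_\rho\Big(\frac{f(t)}{t+x}\Big)=\xi_\rho f(-x)+\varphi_\rho\Big(\frac{f(t)-f(-x)}{t+x}\Big)\in\Q .
\end{equation}

\begin{lemma}\label{lem: shift}
Let $k\ge0$ be an integer. Suppose that $f\in\Q[t]$ vanishes to order at least $m+1$ at the points $\alpha_i-j$, for $1\le i\le d$ and $1\le j\le k$. Then
\[
\varphi_\rho\Big(\frac{f(t)}{t+x+k}\Big)=\varphi_\rho\Big(\frac{f(t-k)}{t+x}\Big).
\]
\end{lemma}

\begin{proof}
The function $h(t)=f(t)/(t+x+k)$ also vanishes to order at least $m+1$ at these points. So \eqref{eq: difference} gives $\varphi_\rho(h(t-j+1))=\varphi_\rho(h(t-j))$ for $j=1,\dots,k$.
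\end{proof}

\subsection{Ultrametric bounds}

Let $\ell$ be any prime number, $n$ be a positive integer, and $\by$ be either $\balpha$ or $(\balpha,x)$. Put
\[
X=\begin{cases}\Z_\ell+d_n\cO_\ell&\text{if }\ell\nmid\den(\by),\\ \den(\by)^{-1}\cO_\ell&\text{if }\ell\mid\den(\by),\end{cases}
\qquad\|f\|_{\ell,\by}=\sup_{t\in X}|f(t)|_\ell\quad(f\in\Q[t]).
\]
In both cases $X$ is an additive subgroup of $\C_\ell$ containing $\Z_\ell$, $d_n\cO_\ell$ and the entries of $\by$. The norm is therefore invariant under translation by these elements. It is also submultiplicative.

\begin{lemma}\label{lem: ultrametric}
Write $\|\cdot\|=\|\cdot\|_{\ell,\by}$, and let $f\in\Q[t]$ have degree less than $\delta$.
\begin{enumerate}
\item\label{item: block} For $0\le b\le n$, we have $\|(t)_b/b!\|\le|\mu(\by)|_\ell^{-b}$.
\item\label{item: derivative} The polynomials $f'$ and $(f(t)-f(y))/(t-y)$, for $y\in X\cap\Q$, have norm at most $|d_n|_\ell^{-1}\|f\|$.
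\item\label{item: phi} We have $|\varphi_\rho(f)|_\ell\le|d_n^{m-1}d_\delta|_\ell^{-1}\|f\|$.
\item\label{item: phi polar} If $\by=(\balpha,x)$, then $|\varphi_\rho(f/(t+x))|_\ell\le|d_n^md_\delta|_\ell^{-1}\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item: block} If $\ell\mid\den(\by)$, use $|t+j|_\ell\le|\den(\by)|_\ell^{-1}$ and $|b!|_\ell\ge\ell^{-b/(\ell-1)}$. Otherwise, write $t=t_0+t_1$ with $t_0\in\Z_\ell$ and $t_1\in d_n\cO_\ell$. By the Chu--Vandermonde identity,
\[
\frac{(t)_b}{b!}=\frac{(t_0)_b}{b!}+\sum_{j=1}^b\frac{(t_0)_{b-j}}{(b-j)!}\cdot\frac{t_1}j\prod_{k=1}^{j-1}\Big(1+\frac{t_1}k\Big)\in\cO_\ell .
\]

\ref{item: derivative} For each $y\in X$, the disc $y+d_n\cO_\ell$ lies in $X$. Cauchy's inequality gives $|f^{(j)}(y)/j!|_\ell\le|d_n|_\ell^{-j}\|f\|$ for all $j$. This bounds $f'$. By Taylor's formula, it also bounds the divided difference when $|t-y|_\ell\le|d_n|_\ell$. When $|t-y|_\ell>|d_n|_\ell$, the bound is immediate.

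\ref{item: phi} Expand $f^{(s-2)}(t+\alpha_i)$ in the basis $\binom tj$, $0\le j<\delta$. The coefficients are $\Z$--linear combinations of values of $f^{(s-2)}$ on $\alpha_i+\Z\subset X$. By \ref{item: derivative}, their absolute values are at most $|d_n|_\ell^{-(m-1)}\|f\|$. Now apply \eqref{eq: Volkenborn}.

\ref{item: phi polar} This follows from \eqref{eq: one pole}, \ref{item: derivative} and \ref{item: phi}, since $\xi_\rho\in\Z$.
\end{proof}

\section{Construction of the matrix}\label{sec: construction}

Set
\[
S=d(m+E),\qquad J=\lceil EH/r\rceil,\qquad C_0=(rS+E)(rS+E+2c_0)+1,
\]
so that $K=S+J+H-1$. Let $n>C_0$ be an integer, which will tend to infinity, and put
\[
N=EHn,\qquad T=\lceil N/r\rceil+C_0\le Jn+C_0 .
\]
For an integer $j\ge0$, written as $j=an+b$ with $0\le b<n$, define
\[
U_j(t)=\Big(\frac{(t)_n}{n!}\Big)^a\frac{(t)_b}{b!},\qquad W(t)=\prod_{i=1}^d\Big(\frac{(t-\alpha_i)_n}{n!}\Big)^{m+E},\qquad f_j=WU_j .
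\]
Thus $\deg U_j=j$ and $\deg f_j=Sn+j$. Let $\cF_n$ be the space of the rational functions $P(t)/(t+x)_n$, where $P\in\Q[t]$ has degree less than $Hn$. It has the basis
\begin{equation}\label{eq: basis}
\frac1{t+x+k}\quad(0\le k<n),\qquad U_j(t)\quad\big(0\le j<(H-1)n\big).
\end{equation}

\begin{definition}
Let $\cM_n$ be the $N\times rT$ matrix with entries
\[
\varphi_\rho\big(R\,f_\nu^{(u)}\big).
\]
Its rows are indexed by the pairs $(u,R)$ with $0\le u<E$ and $R$ in the basis \eqref{eq: basis}. Its columns are indexed by the pairs $(\rho,\nu)$ with $1\le\rho\le r$ and $0\le\nu<T$. The $En$ rows with $R=1/(t+x+k)$ are called \textsl{polar}, and the others \textsl{polynomial}.
\end{definition}

If $W$ divides $f\in\Q[t]$ and $u<E$, then $f^{(u)}$ vanishes to order at least $m+1$ at $\alpha_i-j$ for $0\le j<n$. Lemma~\ref{lem: shift} thus yields
\begin{equation}\label{eq: polar entry}
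\varphi_\rho\Big(\frac{f^{(u)}(t)}{t+x+k}\Big)=\varphi_\rho\Big(\frac{f^{(u)}(t-k)}{t+x}\Big)\qquad(0\le k<n).
\end{equation}
By \eqref{eq: one pole}, all the entries of $\cM_n$ are rational.

\section{Rank of the matrix}\label{sec: rank}

The main result of this section is the following.

\begin{theorem}\label{thm: rank}
The matrix $\cM_n$ has rank $N$.
\end{theorem}

A linear relation between the rows will give $r$ functions vanishing to high order at the origin. We first bound these orders.

\subsection{A multiplicity estimate}

Let $y_\rho\in\Q[[w]]$ be the generating series of the linear form \eqref{eq: one pole}. It satisfies
\begin{equation}\label{eq: ode}
y_\rho'+xy_\rho=g_\rho .
\end{equation}
Hence it converges for $|w|<2\pi$, and it extends holomorphically to the half-plane $\Pi=\{\Re w>0\}$.

\begin{proposition}\label{prop: multiplicity}
Let $P_0,\dots,P_{E-1}$ be polynomials of degree less than $(H-1)n$, and let
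\[
a(w)=\sum_{u=0}^{E-1}\sum_{k=0}^{n-1}a_{u,k}w^ue^{-kw}.
\]
Suppose that the $P_u$ and the $a_{u,k}$ are not all zero. Let $v_1,\dots,v_r$ be linear combinations of the functions $w^ue^{(\alpha_i-k)w}$ with $1\le i\le d$, $0\le k<n$ and $0\le u<m+E$. Put
\begin{equation}\label{eq: def Phi}
\Phi_\rho=\sum_{u=0}^{E-1}w^uP_u(\partial)g_\rho+a\,y_\rho+v_\rho\qquad(1\le\rho\le r).
\end{equation}
Then
\[
\sum_{\rho=1}^r\ord_{w=0}\Phi_\rho<(rS+EH)n+C_0 .
\]
\end{proposition}

\begin{proof}
In this proof $n$ is fixed, and implied constants may depend on all the data. For $k\in\Z$, put $w_k=2\pi\ii k$, and let $\gamma_{\rho,k}=\sum_iQ_{\rho,i}(w_k)e^{\alpha_iw_k}$ be the residue of $g_\rho$ at $w_k$. By \eqref{eq: ode}, the difference $y_\rho-\gamma_{\rho,k}e^{-x(w-w_k)}\log(w-w_k)$ extends holomorphically from $\Pi$ to a neighbourhood of $w_k$. So does $\Phi_\rho-\gamma_{\rho,k}\Psi_k$, where
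\begin{equation}\label{eq: Psi}
\Psi_k(w)=\sum_{u=0}^{E-1}w^uP_u(\partial)\Big(\frac1{w-w_k}\Big)+a(w)e^{-x(w-w_k)}\log(w-w_k).
\end{equation}
Note that $\Psi_k$ does not depend on $\rho$.

\medskip
\noindent\textbf{Step 1. The $\Phi_\rho$ are linearly independent over $\C$.} Suppose that $\sum_\rho\lambda_\rho\Phi_\rho=0$ with $(\lambda_\rho)\ne0$. The polynomials $\sum_\rho\lambda_\rho Q_{\rho,i}$, for $1\le i\le d$, are not all zero, and the numbers $e^{2\pi\ii\alpha_i}$ are distinct. Hence $\sum_\rho\lambda_\rho\gamma_{\rho,k}\ne0$ for infinitely many $k$. For these $k$, the function $\Psi_k$ is holomorphic at $w_k$. This forces $a=0$, so all the $a_{u,k}$ vanish. Let $\delta\ge0$ be the largest degree of the $P_u$, and let $b_u$ be the coefficient of degree $\delta$ in $P_u$. The coefficient of $(w-w_k)^{-\delta-1}$ in $\Psi_k$ is $(-1)^\delta\delta!\sum_ub_uw_k^u$. It vanishes for only finitely many $k$, a contradiction.

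\medskip
\noindent\textbf{Step 2. A space stable under translation.} Let $\tau$ be the operator $h(w)\mapsto h(w+2\pi\ii)$ on holomorphic functions on $\Pi$. If $h$ is a polynomial in $w$ of degree less than $\delta$ whose coefficients are $\tau$--invariant functions, then $(\tau-e^{2\pi\ii\alpha})^\delta$ annihilates $e^{\alpha w}h$. Therefore the span $\cV_0$ of the entire functions $\tau^k(ae^{-xw})$, $k\in\Z$, has dimension at most $E$.

On $\Pi$ we have $1/(e^w-1)=\sum_{k\ge1}e^{-kw}$. Solving \eqref{eq: ode} term by term, we obtain the solution
\[
y_\rho^*=\sum_{i=1}^de^{\alpha_iw}\sum_{j=0}^m(-1)^jQ_{\rho,i}^{(j)}(w)\sum_{k\ge1}\frac{e^{-kw}}{(x+\alpha_i-k)^{j+1}} .
\]
It differs from $y_\rho$ by a multiple of $e^{-xw}$. Modulo $\cV_0$, the function $\Phi_\rho$ is thus of the form $\sum_ie^{\alpha_iw}h_i$, where each $h_i$ is a polynomial in $w$ of degree less than $m+E$ with $\tau$--invariant coefficients. Consequently
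\[
\prod_{i=1}^d\big(\tau-e^{2\pi\ii\alpha_i}\big)^{m+E}\,\Phi_\rho\in\cV_0 .
\]
Let $\cV$ be the span of $\cV_0$ and of all the $\tau^k\Phi_\rho$, $k\in\Z$. Then
\[
D:=\dim\cV\le rS+E,
\]
and $\tau$ is an automorphism of $\cV$ whose eigenvalues have modulus $1$.

\medskip
\noindent\textbf{Step 3. The Wronskian.} Let $\Wr\ne0$ be the Wronskian of a basis of $\cV$. By \eqref{eq: ode}, the elements of $\cV$ can be continued along every path in $\C\setminus2\pi\ii\Z$. Along a loop, $\tau^ky_\rho$ changes by a multiple of $e^{-xw}$, so $\tau^k\Phi_\rho$ changes by an element of $\cV_0$. The elements of $\cV_0$ do not change. The monodromy is therefore unipotent, and $\Wr$ is single-valued on $\C\setminus2\pi\ii\Z$. Write $\det(\tau|_\cV)=e^{2\pi\ii\eta}$ with $0\le\eta<1$. Since $\tau\Wr=e^{2\pi\ii\eta}\Wr$, we have
\[
\Wr(w)=e^{\eta w}\,\Omega(e^w),
\]
where $\Omega$ is holomorphic on $\C\setminus\{0,1\}$.

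Consider the two half-strips $|\Im w|\le\pi$, $|\Re w|\ge1$. There, $\tau^kg_\rho$ and its derivatives are $O(e^{(c_0-1)|\Re w|})$. As $c_0-1>|x|$, variation of constants gives the same bound for every solution of $y'+xy=\tau^kg_\rho$ and for its derivatives. By \eqref{eq: def Phi}, any branch of an element of $\cV$, and each of its derivatives, is $O(e^{c_0|\Re w|})$ on the right half-strip and $O(e^{(n+c_0)|\Re w|})$ on the left one. Hence $\Omega$ has a pole of order at most $Dc_0$ at $\infty$, and a pole of order at most $D(n+c_0)$ at $0$.

\medskip
\noindent\textbf{Step 4. The order of $\Wr$ at the origin.} Let $\mathcal L$ be the space of germs $h_1(w)+h_2(w)\log w$ with $h_1,h_2$ holomorphic at $0$. By \eqref{eq: Psi}, the germ of $\tau^k\Phi_\rho$ at $0$ is congruent modulo $\mathcal L$ to
\[
\gamma_{\rho,k}\sum_{u=0}^{E-1}(w+w_k)^uP_u(\partial)\Big(\frac1w\Big)=\gamma_{\rho,k}\sum_{j=0}^{E-1}w_k^jZ_j,\qquad\text{where }Z_j=\sum_{u=j}^{E-1}\binom ujw^{u-j}P_u(\partial)\Big(\frac1w\Big).
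\]
The $E$ Laurent polynomials $Z_j$ depend neither on $k$ nor on $\rho$, and their poles have order at most $(H-1)n$. So $\cV\cap\mathcal L$ has codimension at most $E$ in $\cV$.

By Step~1, we can complete $\Phi_1,\dots,\Phi_r$ to a basis of $\cV\cap\mathcal L$, and then to a basis of $\cV$. As $w\to0$ with $|\arg w|\le\pi$, the derivatives of order less than $D$ of these three kinds of basis elements are respectively
\[
O\big(|w|^{\ord\Phi_\rho-D}\big),\qquad O\big(|w|^{-D}\big),\qquad O\big(|w|^{-(H-1)n-D}\big).
\]
Thus $\Omega$ is meromorphic at $1$, of order at least $\sum_\rho\ord\Phi_\rho-E(H-1)n-D^2$. It is a non-zero rational function with no pole outside $\{0,1,\infty\}$, so by Step~3 this order is at most $D(n+2c_0)$. We conclude that
\[
\sum_\rho\ord\Phi_\rho\le Dn+E(H-1)n+D(D+2c_0)<(rS+EH)n+C_0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm: rank}}

Suppose that the rows of $\cM_n$ are linearly dependent. Then there are $R_0,\dots,R_{E-1}\in\cF_n$, not all zero, such that $\sum_u\varphi_\rho(R_uf^{(u)})=0$ for each $\rho$ and each multiple $f$ of $W$ of degree less than $Sn+T$. Write $R_u=P_u+\sum_{k<n}a_{u,k}/(t+x+k)$, with $P_u$ a polynomial, and define linear forms on $\Q[t]$ by
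\[
\Lambda_\rho(f)=\sum_u\varphi_\rho\big(P_uf^{(u)}\big)+\sum_{u,k}a_{u,k}\,\varphi_\rho\Big(\frac{f^{(u)}(t-k)}{t+x}\Big).
\]
By \eqref{eq: polar entry}, $\Lambda_\rho$ vanishes on the multiples of $W$ of degree less than $Sn+T$.

Let $\bar f$ denote the remainder of $f$ upon division by $W$. The linear form $f\mapsto\Lambda_\rho(\bar f)$ vanishes on $W\Q[t]$. It is therefore a linear combination of the forms $f\mapsto f^{(u)}(\alpha_i-k)$, with $0\le k<n$ and $0\le u<m+E$. By Section~\ref{subsec: generating}, the generating series $\Phi_\rho$ of $f\mapsto\Lambda_\rho(f-\bar f)$ has the shape \eqref{eq: def Phi}, and vanishes to order at least $Sn+T$. Proposition~\ref{prop: multiplicity} gives $rT<N+C_0$, which contradicts the definition of $T$.\qed

\section{Estimates}\label{sec: estimates}

For each $n>C_0$, Theorem~\ref{thm: rank} allows us to choose a non-zero $N\times N$ minor $\Delta_n\in\Q^\times$ of $\cM_n$. In this section, implied constants depend on the data fixed in Section~\ref{sec: forms}, but not on $n$, $t$, or the indices of a row or a column.

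A \textsl{block} of length $b$ is a polynomial $(t-\alpha)_b/b!$ with $0\le b\le n$ and $\alpha\in\{0,\alpha_1,\dots,\alpha_d\}$. For $0\le j\le(H-1)n$ and $0\le\nu<T$, the polynomial $U_jf_\nu$ is a product of at most $K$ blocks and of one further block of length less than $C_0$. In particular, its degree is less than $Kn+C_0$.

\subsection{Absolute value of the determinant}

\begin{proposition}\label{prop: archimedean}
As $n$ tends to infinity,
\[
\frac{\log|\Delta_n|}{Nn}\le K\log\frac{eK}{\pi E}+\frac KH\log\frac E{2e}+\frac{\pi(E+3)}4+o(1).
\]
\end{proposition}

The proof needs three lemmas. For $\sigma>0$, put
\[
\beta(\sigma)=K\log\frac K\sigma+\frac\sigma2,\qquad\|f\|_\sigma=\sup_{t\in\C}|f(t)|e^{-\sigma|t|}\quad(f\in\C[t]).
\]

\begin{lemma}\label{lem: continuity}
Let $0<\sigma'<\sigma$, and let $\Lambda$ be a linear form on $\C[t]$ whose generating series converges for $|w|<\sigma$. There is a constant $C$ such that $|\Lambda(f)|\le C\|f\|_{\sigma'}$ for all $f\in\C[t]$.
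\end{lemma}

\begin{proof}
For $j\ge1$, Cauchy's inequality on $|t|=j/\sigma'$ gives $|f^{(j)}(0)|\le j!\,(e\sigma'/j)^j\|f\|_{\sigma'}\le ej\,\sigma'^j\|f\|_{\sigma'}$. Also $|f(0)|\le\|f\|_{\sigma'}$. It remains to write $\Lambda(f)=\sum_jf^{(j)}(0)\,\Lambda(t^j)/j!$.
\end{proof}

\begin{lemma}\label{lem: blocks}
For each $\sigma>0$ there exists $\sigma'\in(0,\sigma)$, independent of $n$, such that
\[
\|U_jf_\nu\|_{\sigma'}\ll_\sigma e^{\beta(\sigma)n}\qquad\big(0\le j\le(H-1)n,\ \ 0\le\nu<T\big).
\]
\end{lemma}

\begin{proof}
For $v>0$ we have $1-e^{-v}>ve^{-v/2}$, so $(1-e^{-\sigma/K})^{-K}<e^{\beta(\sigma)}$. Choose $\sigma''\in(0,\sigma)$ such that $z=1-e^{-\sigma''/K}$ still satisfies $z^{-K}\le e^{\beta(\sigma)}$. For $Y\ge0$, the series $\sum_b(Y)_bz^b/b!=(1-z)^{-Y}$ has non-negative terms. Hence every block satisfies
\[
\Big|\frac{(t-\alpha)_b}{b!}\Big|\le\frac{(|t|+|\alpha|)_b}{b!}\le z^{-n}e^{\sigma''(|t|+|\alpha|)/K}.
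\]
It follows that $|U_j(t)f_\nu(t)|\ll_\sigma e^{\beta(\sigma)n}e^{\sigma''|t|}(1+|t|)^{C_0}$, and any $\sigma'\in(\sigma'',\sigma)$ will do.
\end{proof}

\begin{lemma}\label{lem: polar}
The entries of the polar rows of $\cM_n$ are $O(e^{\beta(2\pi)n})$.
\end{lemma}

\begin{proof}
Let $0\le k<n$, and put $t_k=-x-k$, $h=f_\nu^{(u)}$ and $\tilde h(t)=(h(t)-h(t_k))/(t-t_k)$. The entry to be estimated is
\[
h(t_k)\,\varphi_\rho\Big(\frac1{t+x+k}\Big)+\varphi_\rho(\tilde h).
\]
By \eqref{eq: difference}, we have
\[
\varphi_\rho\Big(\frac1{t+x+k}\Big)=\xi_\rho+\sum_{j=0}^{k-1}\sum_{i,s}c_{\rho,i,s}\frac{(-1)^{s-1}(s-1)!}{(x+\alpha_i+j)^s}.
\]
This rational number is $O(1)$, because $s\ge2$.

Next we bound $f_\nu$ on the disc $|t-t_k|\le1$. On this disc, a block of length $n$ has absolute value at most
\[
\frac1{n!}\prod_{j=0}^{n-1}\big(c_0+|j-k|\big)\le\frac{(c_0)_n}{n!}\ll n^{c_0}.
\]
The only shorter block in $f_\nu$ is $(t)_b/b!=\pm\sum_j\binom k{b-j}\binom{-t-k}j$, which is $O(2^kn^{c_0})$. So $|f_\nu(t)|\le2^nn^{O(1)}$ on the disc. Minimizing over $K$ shows that $\beta(2\pi)\ge\pi-2\pi/e>\log2$. By Cauchy's inequality, $|h(t_k)|\ll e^{\beta(2\pi)n}$.

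Finally, let $\sigma'<2\pi$ be given by Lemma~\ref{lem: blocks} for $\sigma=2\pi$. Cauchy's inequality on discs of radius $1$ gives $\|h\|_{\sigma'}\ll\|f_\nu\|_{\sigma'}\ll e^{\beta(2\pi)n}$. Hence $|\tilde h(t)|\ll e^{\beta(2\pi)n+\sigma'|t|}$ for $|t-t_k|\ge1$, and then for all $t$ by the maximum principle. Since $g_\rho$ is holomorphic for $|w|<2\pi$, Lemma~\ref{lem: continuity} yields $|\varphi_\rho(\tilde h)|\ll e^{\beta(2\pi)n}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop: archimedean}}]
For $0\le u<E$, let $A_u\in\C[w]$ be the monic polynomial of degree $u$ whose roots are the first $u$ terms of the sequence $2\pi\ii,-2\pi\ii,4\pi\ii,-4\pi\ii,\dots$ The linear form $f\mapsto\varphi_\rho(A_u(\partial)f)$ has generating series $A_ug_\rho$. Since the poles of $g_\rho$ are simple, this series converges for $|w|<2\pi(\lfloor u/2\rfloor+1)$, and in particular for $|w|<\pi(u+1)$. Lemmas~\ref{lem: continuity} and~\ref{lem: blocks} give
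\begin{equation}\label{eq: new rows}
\big|\varphi_\rho\big(A_u(\partial)(U_jf_\nu)\big)\big|\ll e^{\beta(\pi(u+1))n}\qquad\big(0\le j<(H-1)n\big).
\end{equation}
By the Leibniz formula,
\[
A_u(\partial)(U_jf_\nu)=U_jf_\nu^{(u)}+\sum_{u'=0}^{u-1}\frac{A_u^{(u')}(\partial)U_j}{u'!}\,f_\nu^{(u')} .
\]
Each polynomial $A_u^{(u')}(\partial)U_j$ is a linear combination of $U_0,\dots,U_j$, with coefficients independent of the column $(\rho,\nu)$. So the numbers estimated in \eqref{eq: new rows} form the row $(u,U_j)$ of $\cM_n$ plus a $\C$--linear combination of polynomial rows with $u'<u$. Substituting them for the polynomial rows is a unipotent transformation, and does not change $\Delta_n$.

We expand the resulting determinant into $N!$ terms. Lemma~\ref{lem: polar} and \eqref{eq: new rows} give
\[
\frac{\log|\Delta_n|}{Nn}\le\frac1H\,\beta(2\pi)+\Big(1-\frac1H\Big)\frac1E\sum_{u=1}^E\beta(\pi u)+o(1).
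\]
The proposition follows, because $E!\ge(E/e)^E$ implies
\[
\frac1E\sum_{u=1}^E\beta(\pi u)\le K\log\frac{eK}{\pi E}+\frac{\pi(E+1)}4,
\]
while $\beta(2\pi)=K\log\dfrac{eK}{\pi E}+K\log\dfrac E{2e}+\pi$.
\end{proof}

\subsection{$p$--adic absolute value of the determinant}

\begin{proposition}\label{prop: p-adic}
As $n$ tends to infinity,
\[
\frac{\log|\Delta_n|_p}{Nn}\le-\log|x|_p-\frac{\log p}{p-1}-K\log|\mu(\balpha)|_p+o(1).
\]
\end{proposition}

\begin{proof}
We change the basis of $\cF_n$ twice. First, we replace $1/(t+x+k)$ in \eqref{eq: basis} by
\[
\frac{k!}{(t+x)_{k+1}}=\sum_{j=0}^k\binom kj\frac{(-1)^j}{t+x+j}\qquad(0\le k<n).
\]
This change has determinant $\pm1$. The new basis has exactly one element of each degree from $-n$ to $(H-1)n-1$. So does the basis $U_j/(t+x)_n$, $0\le j<Hn$. The transition matrix between these two bases is thus triangular, and comparing leading coefficients gives
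\[
\Delta_n=\pm\,\kappa_n^E\,\Delta_n',\qquad\text{where }\kappa_n=\prod_{k=0}^{n-1}\big(k!^2\,n!^{H-1}\big).
\]
Here $\Delta_n'$ has the same columns as $\Delta_n$, and its entries are $\varphi_\rho\big(U_jf_\nu^{(u)}/(t+x)_n\big)$, with $0\le u<E$ and $0\le j<Hn$. By Legendre's formula,
\begin{equation}\label{eq: kappa}
\log|\kappa_n^E|_p=-Nn\,\frac{\log p}{p-1}+O(n\log n).
\end{equation}

Write $1/(t+x)_n=\sum_{k\ge0}b_kt^k$. Then $|b_k|_p\le|x|_p^{-n-k}$, while $\|t\|_{p,\balpha}=A\le|x|_p/2$. We apply Lemma~\ref{lem: ultrametric} with $\ell=p$ and $\by=\balpha$, and obtain
\[
\big|b_k\,\varphi_\rho\big(t^kU_jf_\nu^{(u)}\big)\big|_p\le n^{m+E}\big((K+1)n+C_0+k\big)\,2^{-k}\,|x|_p^{-n}\,|\mu(\balpha)|_p^{-(j+Sn+\nu)} .
\]
Since $\varphi_\rho$ is continuous, we may sum over $k$. The corresponding entry of $\Delta_n'$ therefore has absolute value at most $n^{O(1)}|x|_p^{-n}|\mu(\balpha)|_p^{-(j+Sn+\nu)}$.

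The sum of $j$ over all rows is at most $NnH/2$. The sum of $\nu$ over all columns is at most $rT^2/2\le NnJ/2+O(n)$. As $S+H/2+J/2\le K$, we get
\[
\log|\Delta_n'|_p\le-Nn\big(\log|x|_p+K\log|\mu(\balpha)|_p\big)+O(n\log n).
\]
Together with \eqref{eq: kappa}, this proves the proposition.
\end{proof}

\subsection{Denominator of the determinant}

\begin{proposition}\label{prop: denominator}
As $n$ tends to infinity,
\[
\sum_{\ell\ne p}\frac{\log|\Delta_n|_\ell}{Nn}\le m+\frac{E-1}2+K+K\log\big(\mu(\balpha)|\mu(\balpha)|_p\big)+\frac KH\log\big(\mu(x)|\mu(x)|_p\big)+o(1).
\]
\end{proposition}

\begin{proof}
Put $\delta=Kn+C_0$, and let $\ell\ne p$ be a prime. By Lemma~\ref{lem: ultrametric} with $\by=\balpha$, the entries of a polynomial row $(u,U_j)$ have $\ell$--adic absolute value at most
\[
|d_n^{m+u}d_\delta|_\ell^{-1}\,|\mu(\balpha)|_\ell^{-\delta}.
\]
For a polar row, we use \eqref{eq: polar entry} and the same lemma with $\by=(\balpha,x)$. The norm is invariant under $t\mapsto t-k$, and $|\mu(\by)|_\ell\ge|\mu(\balpha)|_\ell|\mu(x)|_\ell$. So the entries of a polar row satisfy the same bound, multiplied by $|\mu(x)|_\ell^{-\delta}$. There are $N/H$ polar rows, and the mean of $u$ over all rows is $(E-1)/2$. Hence
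\[
|\Delta_n|_\ell^{1/N}\le|d_n|_\ell^{-m-(E-1)/2}\,|d_\delta|_\ell^{-1}\,|\mu(\balpha)|_\ell^{-\delta}\,|\mu(x)|_\ell^{-\delta/H}.
\]
We take the product over $\ell\ne p$. To conclude, we use $\prod_{\ell\ne p}|\mu(\cdot)|_\ell^{-1}=\mu(\cdot)|\mu(\cdot)|_p$, together with $\log d_n\sim n$ and $\log d_\delta\sim Kn$.
\end{proof}

\section{Proof of Theorem~\ref{thm: main} and of its consequences}\label{sec: proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm: main}}]
Suppose that the numbers \eqref{eq: general family} span a space of dimension at most $dm+1-r$. Then Sections~\ref{sec: forms} to~\ref{sec: estimates} apply. The non-zero rational number $\Delta_n$ satisfies the product formula
\[
\log|\Delta_n|+\log|\Delta_n|_p+\sum_{\ell\ne p}\log|\Delta_n|_\ell=0 .
\]
We add the inequalities of Propositions~\ref{prop: archimedean}, \ref{prop: p-adic} and~\ref{prop: denominator}, and let $n$ tend to infinity. This gives
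\[
\frac{\log p}{p-1}+\log|x|_p\le K\log\frac{e^2K\mu(\balpha)}{\pi E}+\frac KH\log\frac{E\,\mu(x)|\mu(x)|_p}{2e}+m+\frac{E-1}2+\frac{\pi(E+3)}4 .
\]
The last two terms add up to less than $\frac32E+2$. This contradicts \eqref{eq: main condition}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm: loglog} and~\ref{thm: linear}}]
In both theorems $p^a>2$. By \eqref{eq: zeta}, we may apply Theorem~\ref{thm: main} with $d=1$, $\alpha_1=0$ and $x=p^{-a}$. Then $\mu(\balpha)=\mu(x)|\mu(x)|_p=1$. Put $L=\log m$, so that $L>e$.

\medskip
\noindent\textbf{Case 1.} Suppose that $L\le8$. Take $E=H=r=1$, so that $K=m+2$. Using $\log(m+2)\le L+2/m$ and $m\ge16$, we find
\[
F(1,1,1)=(m+2)\log\frac{e(m+2)}{2\pi}+m+\frac72\le m(L+0.163)+2L+4.08\le m(L+0.77).
\]
This is less than $9m$. The function $L-\log L-\log\log L$ increases on $[e,8]$, and is less than $5.19$ at $L=8$. So $F(1,1,1)$ is also less than $m(\log L+\log\log L+6)$. Under the hypothesis of either theorem, the numbers \eqref{eq: family} are therefore linearly independent.

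\medskip
\noindent\textbf{Case 2.} Suppose that $L>8$, so that $L\log L\le m/179$. Let $\lambda$ be a real number with $2\le\lambda\le\log L$, and take
\[
E=\Big\lfloor\frac m{3\lambda e^\lambda}\Big\rfloor,\qquad H=\lfloor L\rfloor,\qquad r=\lceil Le^{-\lambda}\rceil .
\]
Both $\lambda e^\lambda$ and $\lambda L$ are at most $m/179$. In particular $E\ge m/(3.06\,\lambda e^\lambda)$. Since $H/r\le e^\lambda$, we have
\[
K\le m+E+Ee^\lambda+L\le m+\frac m\lambda\Big(\frac1{3e^2}+\frac13+\frac1{179}\Big)\le m\Big(1+\frac{0.39}\lambda\Big)\le1.2\,m .
\]
It follows that
\[
\log\frac{e^2K}{\pi E}\le\lambda+\log\lambda+2.16,\qquad\frac1H\log\frac E{2e}\le1,\qquad\frac32E+2\le0.04\,m .
\]
As $\lambda+\log\lambda+3.16\le3\lambda$, we obtain
\[
\frac{F(E,H,r)}m\le\Big(1+\frac{0.39}\lambda\Big)(\lambda+\log\lambda+3.16)+1.04<\lambda+\log\lambda+6 .
\]
For $\lambda=\log L$ we have $r=1$, and Theorem~\ref{thm: loglog} follows. For $\lambda=2$ we have $F(E,H,r)<9m$ and $r-1<L/e^2<L/7$, which gives Theorem~\ref{thm: linear}.
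\end{proof}

\begin{remark}
The numerator of $x$ plays no role in this proof. Theorems~\ref{thm: loglog} and~\ref{thm: linear} thus hold for $1,G_p^{(2)}(x),\dots,G_p^{(m+1)}(x)$ at every rational number $x$ with denominator exactly $p^a$.
\end{remark}

\end{document}
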